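\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=1cm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dghp}{d_{\rm GHP}}
\newcommand{\dgh}{d_{\rm GH}}
\DeclareMathOperator{\diam}{diam}

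\begin{document}

\title[The Aldous diffusion: modulus of continuity and rate of convergence]{The Aldous diffusion:\\ exact modulus of continuity\\ and optimal rate in the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J25, 60G17; Secondary 60F15, 60F17, 60C05}
\keywords{Aldous diffusion, Brownian CRT, down-up chain, modulus of continuity, strong approximation}

\begin{abstract}
The Aldous diffusion is a stationary Markovian evolution of the Brownian continuum random tree, constructed by Forman, Pal, Rizzolo and Winkel. They proved that it is H\"older continuous of every index below $1/12$ in the Gromov--Hausdorff--Prokhorov metric, and that it is the finite-dimensional limit of Aldous's down-up chain on binary trees. We give sharp forms of both results.

On a compact time interval, the largest increment of the diffusion over time $h$ is almost surely asymptotic to $(2h)^{1/4}\sqrt{\Delta\log(1/h)}$, where $\Delta$ is the largest diameter that the tree attains. The chain with $n$ leaves can be coupled with the diffusion so that their distance, uniformly in time, is of order $n^{-1/4}\sqrt{\log n}$, and no coupling achieves a smaller order. Away from time zero, both results extend to arbitrary initial trees. The modulus of continuity also distinguishes the Aldous diffusion from the tree-valued process coded by the reflected stochastic heat equation.
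\end{abstract}

\maketitle

\section{Introduction}

Markov chains on trees are the basic tool for sampling from posterior distributions in phylogenetics. The simplest such chain repeatedly moves one random leaf to a random edge. Aldous \cite{A00} introduced it as a test case, and its relaxation and mixing times on $n$-leaf trees are now both known to be of order $n^2$ \cite{Sch,FT}. He also conjectured that on this time scale the chain approximates a diffusion on continuum trees. Forman, Pal, Rizzolo and Winkel \cite{FPRW} constructed that process and named it the Aldous diffusion.

In this paper we determine how rough the paths of the Aldous diffusion are, including the constant, and we use the answer to find how closely the chain can follow them.

\subsection{The Aldous chain and the Aldous diffusion}

Let $\bT_n$ be the set of unlabeled, unordered binary trees with $n$ leaves and an additional root vertex of degree one. Such a tree has $2n-1$ edges. The \emph{down kernel} $D_n$ deletes a uniform leaf and contracts its parent. The \emph{up kernel} $U_n$ attaches a new leaf to the middle of a uniform edge of an $n$-leaf tree. We compose kernels from left to right.

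The \emph{Aldous chain} $(Y_n(j),j\ge0)$ has transition kernel $D_nU_{n-1}$. Its stationary law $\pi_n$ is that of a uniform leaf-labeled tree with the labels erased. The \emph{continuous-time Aldous chain} $(X_n(t),t\ge0)$ makes these steps at rate
\[
c_n:=n(2n-3),\qquad n\ge2.
\]
Both chains are stationary unless we say otherwise. For $\tau\in\bT_n$, we write $\wh\tau$ for the rooted $\mathbb R$-tree with edges of length $n^{-1/2}$ and the uniform probability measure on the leaves. We compare trees in the rooted Gromov--Hausdorff and Gromov--Hausdorff--Prokhorov metrics $\dgh$ and $\dghp$, recalled in Section \ref{sec:prelim}.

Let $\cB=(\cB,d,\rho,\mu)$ be the \emph{Brownian continuum random tree} (BCRT) coded by $f=2\sqrt2\,\mathbf e$, where $\mathbf e$ is a standard Brownian excursion. That is, $\cB$ is the quotient of $[0,1]$ under the pseudometric $f(u)+f(v)-2\min_{[u,v]}f$, the root $\rho$ is the class of $0$, and $\mu$ is the image of Lebesgue measure. This is $\sqrt2$ times Aldous's original tree; it is the normalization that goes with edge lengths $n^{-1/2}$. Given $\cB$, let $\Sigma_1,\Sigma_2,\ldots$ be i.i.d.\ with law $\mu$. The \emph{reduced $k$-tree} $\cR_k\subset\cB$ is spanned by $\rho,\Sigma_1,\ldots,\Sigma_k$, and $\tau_k\in\bT_k$ denotes its shape.

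The following is all that we use from \cite{FPRW}. The process $\cT$ in it is the \emph{Aldous diffusion}.

\begin{theorem}[Theorems 1.5, 1.6, 1.8 and 8.10 of \cite{FPRW}]\label{thm:source}
A process $(\cT(t),t\ge0)$ and continuous-time Aldous chains $X_n$, $n\ge2$, can be defined on one probability space so that the following hold.
\begin{enumerate}
\item $\cT$ is stationary, has $\dghp$-continuous paths, and has the simple Markov property.
\item For each fixed $t$, the family $(\cT(t),X_2(t),X_3(t),\ldots)$ has the law of $(\cB,\tau_2,\tau_3,\ldots)$. In particular, $\wh X_n(t)\to\cT(t)$ almost surely.
\end{enumerate}
\end{theorem}

The proof of continuity in \cite[Section 7.5]{FPRW} gives H\"older continuity of every index below $1/12$ for $\dghp$, and below $1/4$ for $\dgh$. The authors expect the latter exponent to be optimal. Convergence beyond finite-dimensional distributions is posed as a problem in \cite[Section 8.4]{FPRW}.

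\subsection{Main results: modulus of continuity and rate of convergence}

Throughout, $I\subset[0,\infty)$ is a compact interval of positive length, and
\[
\Delta_I:=\max_{t\in I}\diam\cT(t),\qquad
\psi(h):=(2h)^{1/4}\sqrt{\log(1/h)},\qquad
r_n:=n^{-1/4}\sqrt{\log n}.
\]
Let $\omega_I(h)$ be the supremum of $\dghp(\cT(s),\cT(t))$ over $s,t\in I$ with $|t-s|\le h$. Define $\omega^{\rm GH}_I(h)$ and $\omega_I^{\diam}(h)$ in the same way from $\dgh(\cT(s),\cT(t))$ and $|\diam\cT(s)-\diam\cT(t)|$.

\begin{theorem}[Exact modulus of continuity]\label{thm:modulus}
Almost surely, simultaneously for all $I$,
\[
\lim_{h\downarrow0}\frac{\omega_I(h)}{\psi(h)}
=\lim_{h\downarrow0}\frac{\omega^{\rm GH}_I(h)}{\psi(h)}
=\lim_{h\downarrow0}\frac{\omega^{\diam}_I(h)}{2\psi(h)}
=\sqrt{\Delta_I}.
\]
\end{theorem}

Thus, in either metric, the paths are locally H\"older continuous of every index below $1/4$, and on no interval are they H\"older continuous of index $1/4$.

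\begin{theorem}[Optimal rate of convergence]\label{thm:rate}
There are universal constants $0<c<C<\infty$ such that the following hold for every $I$.
\begin{enumerate}
\item In the coupling of Theorem \ref{thm:source}, almost surely,
\[
\limsup_{n\to\infty}\ r_n^{-1}\sup_{t\in I}\dghp\big(\wh X_n(t),\cT(t)\big)\le C\sqrt{\Delta_I}.
\]
The discrete-time chains can be coupled with $\cT$ so that the random variables $r_n^{-1}\sup_{t\in I}\dghp(\wh Y_n(\lfloor2n^2t\rfloor),\cT(t))$ are tight.
\item Let $Z_n(t)$ denote either $X_n(t)$ or $Y_n(\lfloor2n^2t\rfloor)$. For every sequence of couplings of $Z_n$ with $\cT$,
\[
\bP\Big(\sup_{t\in I}\dgh\big(\wh Z_n(t),\cT(t)\big)\ge c\sqrt{\Delta_I}\,r_n\Big)\longrightarrow1.
\]
\item The infimum over all couplings of $\bE\sup_{t\in I}\dghp(\wh X_n(t),\cT(t))$ is of exact order $r_n$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Stationarity is not essential. Call a sequence $\sigma_n\in\bT_n$ \emph{sample-convergent} if, for each $k$, the law of the shape spanned by the root and $k$ uniformly chosen distinct leaves of $\sigma_n$ converges. Every sequence has a sample-convergent subsequence.

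\begin{theorem}[Arbitrary initial trees]\label{thm:start}
Let $(\sigma_n)$ be sample-convergent, and let $X^\sigma_n$ be the continuous-time Aldous chain started from $\sigma_n$. There is a path-continuous Markov process $(\cT^\sigma(t),t>0)$, with the transition kernels of the Aldous diffusion, such that for every $I\subset(0,\infty)$:
\begin{enumerate}
\item Theorem \ref{thm:modulus} holds for $\cT^\sigma$;
\item there are couplings under which $r_n^{-1}\sup_{t\in I}\dghp(\wh X^\sigma_n(t),\cT^\sigma(t))$ is tight;
\item the lower bound of Theorem \ref{thm:rate}(ii) holds for all couplings of $X_n^\sigma$ with $\cT^\sigma$.
\end{enumerate}
\end{theorem}

Time zero has to be excluded here, since $\diam\wh\sigma_n$ may tend to infinity.

Another stationary evolution of the BCRT is coded by Zambotti's process \cite{Z}. This is the stationary solution $u$ of the stochastic heat equation on $[0,1]$ with Dirichlet boundary conditions and reflection at zero; each $u(t,\cdot)$ is a standard Brownian excursion. A second problem in \cite[Section 8.4]{FPRW} asks for a proof that the two evolutions differ.

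\begin{corollary}\label{cor:zambotti}
There are no constants $\alpha,\beta>0$ for which the trees coded by $\alpha u(\beta t,\cdot)$, $t\ge0$, have the law of the Aldous diffusion.
\end{corollary}

\subsection*{Motivation for the approach}
Here is an informal account. The trees $\cT(0)$ and $\cT(h)$ can be grown independently from a common shape with $k\approx1/(2h)$ leaves. In each of them, the edges of this shape have nearly independent exponential lengths of mean $k^{-1/2}$. A path of length $\ell$ therefore changes by a nearly Gaussian amount of variance $2\ell\sqrt{2h}$. Taking the longest path, maximizing over $1/h$ time intervals, and halving the result suggests Theorem \ref{thm:modulus}.

The main difficulty is the lower bound. Successive increments are dependent, and one has to exclude every correspondence between the two trees. We deal with the second point by using the diameter. For the first, we leave gaps of length $h^{1-\eps}$ between the increments. We then ask for two moderate deviations along a nearly longest path: first in its number of edges, and then in the lengths of these edges.

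The lower bound in Theorem \ref{thm:rate} follows by comparing oscillations. Over time $\theta/n$ with $\theta$ small, the diameter of the diffusion somewhere moves by order $\theta^{1/4}r_n$, while that of the chain never moves by more than order $\theta^{1/2}r_n$.

\subsection{Related literature}

\subsubsection*{Scaling limits of the Aldous chain}
The closest earlier work is \cite{FPRW}. L\"ohr, Mytnik and Winter \cite{LMW} proved functional convergence of the unrooted chain to a Feller diffusion on algebraic measure trees. Their topology is that of sample-convergence, which does not record distances. Curien and Marzouk \cite{CM} recently constructed a different diffusion on Brownian trees from a local variant of R\'emy's algorithm. We know of no earlier exact modulus of continuity for the Aldous diffusion, nor of a rate in its functional scaling limit.

\subsubsection*{Down-up chains}
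The commutation relation in Section \ref{sec:death} is of the kind studied by Fulman \cite{Ful} and by F\'eray and Rivera-Lopez \cite{FRL}. The latter treat cladograms among their examples and derive the resulting intertwining. Writing a transition function as a mixture over a death process goes back to population genetics; see Ethier and Griffiths \cite{EG}. We claim no novelty for this algebra and include the short proofs to fix the constants.

\subsubsection*{Local times}
In \cite{FPRW}, distances are built from local times of stable L\'evy processes. Theorem \ref{thm:modulus} has the same form as the exact spatial moduli for local times of Barlow \cite{Bar} and of Marcus and Rosen \cite{MR}, with the diameter in place of the local time. We do not use those results. The passage from tail estimates to a modulus follows L\'evy's classical argument for Brownian motion.

\subsection{Structure of this paper}
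Section \ref{sec:prelim} compares the BCRT with its reduced trees. Section \ref{sec:death} identifies the two-time distributions of the chain and the diffusion. Theorems \ref{thm:modulus} and \ref{thm:rate} are proved in Sections \ref{sec:modulus} and \ref{sec:rate}. Section \ref{sec:further} contains the proofs of Theorem \ref{thm:start} and Corollary \ref{cor:zambotti}, and two open problems.

\section{Preliminaries on the Brownian CRT and its reduced $k$-trees}\label{sec:prelim}

In this section we collect estimates that concern a single BCRT. We say that events indexed by $k$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(k^{-p})$ for every $p$. For events indexed by $h\downarrow0$, we replace $k$ by $1/h$. Constants $c,C$ may change from line to line. We set
\[
\eta_k:=k^{-1/4}(\log k)^{1/3}=o(r_k).
\]

\subsection{Metrics and the line-breaking construction}

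For compact rooted metric spaces with probability measures, $\dghp$ is the infimum, over isometric embeddings into a common space, of the maximum of the Hausdorff distance, the distance between the roots and the Prokhorov distance. Omitting the last term gives $\dgh$. Hence
\begin{equation}\label{eq:diam}
|\diam T-\diam T'|\le2\dgh(T,T')\le2\dghp(T,T').
\end{equation}
If a finite rooted set $V$ with a probability measure carries two metrics $d$ and $d'$, then
\begin{equation}\label{eq:twometrics}
\dghp\big((V,d),(V,d')\big)\le s:=\tfrac12\max_{x,y\in V}|d(x,y)-d'(x,y)|.
\end{equation}
To see this, place $x$ in the first copy at distance $s+\min_z(d(x,z)+d'(z,y))$ from $y$ in the second.

Let $V_k\subset\cR_k$ consist of the $2k$ vertices of $\cR_k$: root, leaves and branch points. Let $\cV_k$ be the rooted space $(V_k,d)$ with the uniform measure on $\Sigma_1,\ldots,\Sigma_k$. Write $d_k$ for $k^{-1/2}$ times the graph distance on $V_k$, and $[x,y]$ for the path from $x$ to $y$. Let $L_k$ be the total length of $\cR_k$, and let $\xi_k\in\cR_k$ be the point where the branch leading to $\Sigma_{k+1}$ is attached.

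\begin{proposition}[Aldous \cite{A93}; see also Chapter 7 of \cite{Pit}]\label{prop:aldous}\leavevmode
\begin{enumerate}
\item The lengths $L_1<L_2<\cdots$ are the points of a Poisson process on $(0,\infty)$ with intensity $\frac12s\,ds$. Given all these lengths and $\cR_k$, the point $\xi_k$ is distributed according to normalized length measure on $\cR_k$.
\item The sequence $(\tau_k)$ is a Markov chain with marginals $\pi_k$, forward kernels $U_k$ and backward kernels $D_k$.
\item Given $\tau_k$, the edge lengths of $\cR_k$ are distributed as $(L_kE_e/\sum_{e'}E_{e'})_e$. Here the $E_e$ are i.i.d.\ exponential variables of mean one, and $\tau_k$, $L_k$ and $(E_e)$ are independent.
\end{enumerate}
\end{proposition}

In (iii), we identify the edges of $\cR_k$ with those of a fixed representative of $\tau_k$ by a uniformly chosen isomorphism. We enlarge the probability space so that (iii) is an identity of random variables.

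\subsection{Approximation by reduced trees}

\begin{lemma}\label{lem:sample}
The following hold w.o.p.
\begin{enumerate}
\item $\diam\cB\le\log k$, and $|L_j-2\sqrt j|\le\log k$ for all $j\le2k$.
\item Every point of $\cB$ is within distance $k^{-1/2}\log^2k$ of $\{\Sigma_1,\ldots,\Sigma_k\}$.
\item $\dghp(\cB,\cV_k)\le\eta_k$.
\item $\big|d(x,y)-k^{-1/2}\sum_{e\in[x,y]}E_e\big|\le k^{-1/2}\log^2k$ for all $x,y\in V_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The excursion $\mathbf e$ is distributed as the norm of a three-dimensional Brownian bridge. By the reflection principle and a union bound, the modulus of continuity $w_f$ of $f$ therefore satisfies
\begin{equation}\label{eq:excursion}
\bP\big(w_f(\delta)>x\sqrt\delta\big)\le C\delta^{-1}e^{-cx^2},\qquad 0<\delta\le1,\ x>0.
\end{equation}
With $\delta=1$, this gives Gaussian tails for $\diam\cB$. The variable $L_j/\sqrt2$ is distributed as the norm of a standard Gaussian vector in $\mathbb R^{2j}$, so $L_j-2\sqrt j$ has Gaussian tails uniformly in $j$. This proves (i).

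Cut $[0,1]$ into $j$ equal intervals. The image of each in $\cB$ has diameter at most $2w_f(1/j)$. We realize the $\Sigma_i$ as images of i.i.d.\ uniform variables.

For (ii), take $j=\lceil k/\log^{3/2}k\rceil$. The first $k$ uniform variables miss some interval with probability at most $je^{-k/j}$. Also, $w_f(1/j)\le k^{-1/2}\log^{7/4}k$ w.o.p., by \eqref{eq:excursion} with $x=\log k$.

For (iii), take $j=\lceil\sqrt{k\log k}\rceil$ and $x=(\log k)^{0.55}$. W.o.p., all images have diameter at most $2k^{-1/4}(\log k)^{0.3}$. Consider the total variation distance between the empirical frequencies of the $j$ intervals and the uniform law. Its mean is at most $\frac12\sqrt{j/k}$. Changing one sample point changes it by at most $1/k$, so by the bounded differences inequality it exceeds its mean by at most $k^{-1/2}\log k$ w.o.p. The Prokhorov distance between $\mu$ and the empirical measure is at most the larger of this total variation distance and the largest diameter. Both are $o(\eta_k)$, and (ii) bounds the Hausdorff distance.

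For (iv), we have $k^{-1/2}\sum_{e\in[x,y]}E_e=\beta\,d(x,y)$ with $\beta=\sum_eE_e/(\sqrt kL_k)$. Concentration of $L_k$ and of the sum of $2k-1$ exponentials gives $|\beta-1|\le k^{-1/2}\log k$ w.o.p. Now use (i).
\end{proof}

\begin{lemma}\label{lem:paths}
For every $p$ there is $C$ such that, with probability at least $1-Ck^{-p}$,
\begin{gather}
|d(x,y)-d_k(x,y)|\le C\sqrt{d(x,y)}\,r_k+k^{-1/2}\log^3k\quad\text{for all }x,y\in V_k,\label{eq:paths}\\
\dghp(\cB,\wh\tau_k)\le C\sqrt{\diam\cB}\,r_k+2\eta_k.\label{eq:static}
\end{gather}
In particular, w.o.p.,
\begin{equation}\label{eq:crude}
\max_{x,y\in V_k}|d(x,y)-d_k(x,y)|\le k^{-1/4}\log^2k
\quad\text{and}\quad
\dghp(\cB,\wh\tau_k)\le k^{-1/4}\log^2k.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Put $\wt d(x,y)=k^{-1/2}\sum_{e\in[x,y]}E_e$. The path $[x,y]$ has $\sqrt k\,d_k(x,y)$ edges. Condition on $\tau_k$ and apply Bernstein's inequality to each of the at most $4k^2$ paths. With the required probability,
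\[
|\wt d-d_k|\le C\big(\sqrt{d_k}\,r_k+r_k^2\big)\quad\text{on }V_k\times V_k.
\]
Solving this quadratic inequality and using Lemma \ref{lem:sample}(iv) gives
\[
\sqrt{d_k}\le\wt d^{\,1/2}+Cr_k\le\sqrt d+Ck^{-1/4}\log k.
\]
Substituting back yields \eqref{eq:paths}. The tree $\wh\tau_k$ is within $\dghp$-distance $k^{-1/2}$ of its vertex set $(V_k,d_k)$. Thus \eqref{eq:static} follows from \eqref{eq:paths}, \eqref{eq:twometrics} and Lemma \ref{lem:sample}(iii). Finally, \eqref{eq:crude} follows because $\diam\cB\le\log k$ w.o.p.\ and $p$ is arbitrary.
\end{proof}

When only a small proportion of leaves is added, the diameter changes by much less than $r_k$. The next lemma enters both of our lower bounds.

\begin{lemma}\label{lem:short}
For every $p$ there is $C$ such that, for $2\le k\le n\le2k$, with probability at least $1-Ck^{-p}$,
\[
|\diam\wh\tau_n-\diam\wh\tau_k|\le C\sqrt{\frac{n-k}{k}\,\diam\wh\tau_n}\ r_k+k^{-1/3}.
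\]
\end{lemma}

\begin{proof}
Again let $k$ be large. Put $\theta=1-\sqrt{k/n}$, so that $\theta\le\min\{1,(n-k)/k\}$. Condition on $\cR_k$ and all $L_j$. Fix $x,y\in V_k$ and let $\ell=d(x,y)$. By Proposition \ref{prop:aldous}(i),
\[
\sqrt n\,d_n(x,y)-\sqrt k\,d_k(x,y)=\sum_{j=k}^{n-1}\mathbf 1\{\xi_j\in[x,y]\}
\]
is a sum of independent Bernoulli variables with means $\ell/L_j$. By Lemma \ref{lem:sample}(i), we may assume that $\ell\le\log k$ and $|L_j-2\sqrt j|\le\log k$. Then the sum has mean $\ell\theta\sqrt n+O(\log^2k)$. By Bernstein's inequality and a union bound, with the required probability,
\[
|d_n(x,y)-(1-\theta)d_k(x,y)-\theta\ell|\le C\sqrt{\theta\ell}\,r_k+Ck^{-1/2}\log^2k
\]
for all $x,y\in V_k$. We bound $\theta|\ell-d_k(x,y)|$ by \eqref{eq:paths} and obtain
\[
\max_{x,y\in V_k}|d_n(x,y)-d_k(x,y)|\le C\sqrt{\theta\diam\cB}\,r_k+Ck^{-1/2}\log^3k.
\]
By Lemma \ref{lem:sample}(ii), and \eqref{eq:paths} with $n$ in place of $k$, every vertex in $V_n$ is within $d_n$-distance $Ck^{-1/2}\log^3k$ of $V_k$. So the last bound also holds for the difference of the diameters. It remains to note that $\diam\cB\le\diam\wh\tau_n+k^{-1/5}$ w.o.p., by \eqref{eq:crude}, and that $k^{-1/10}r_k=o(k^{-1/3})$.
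\end{proof}

\section{Two-time distributions via a death process}\label{sec:death}

In this section we show that the states at two times are obtained by growing one random shape in two independent ways.

\begin{definition}
A \emph{$k$-pair} consists of two copies $(\cB,(\Sigma_j))$ and $(\cB',(\Sigma_j'))$ of the sampled BCRT that have the same shape $\tau_k=\tau_k'$ and are conditionally independent given this shape. For a random integer $K$, a \emph{$K$-pair} is the corresponding mixture.
\end{definition}

Set $c_1=0$. Let $\zeta_2,\zeta_3,\ldots$ be i.i.d.\ exponential variables of mean one, and define
\[
S_k=\sum_{j>k}\frac{\zeta_j}{c_j},\qquad
K_t=\min\{k\ge1\colon S_k\le t\},\qquad
K^n_t=\min\{k\ge1\colon S_k-S_n\le t\}.
\]
Then $K^n$ and $K$ are pure death processes with rates $c_k$, started from $n$ and from infinity. For each $t>0$, we have $K_t^n\uparrow K_t<\infty$ almost surely. For $k\le n$, write
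\[
D_{n,k}=D_n\cdots D_{k+1},\qquad U_{k,n}=U_k\cdots U_{n-1},\qquad\Lambda^n_k=D_{n,k}U_{k,n}.
\]

\begin{lemma}\label{lem:mixture}
The time-$t$ transition kernel of $X_n$ is $\sum_k\bP(K^n_t=k)\Lambda_k^n$. The $j$-step transition kernel of $Y_n$ is a convex combination of the kernels $\Lambda^n_k$ with $k\ge n-j$.
\end{lemma}

\begin{proof}
Let $\mathcal A_n=c_n(D_nU_{n-1}-\mathrm{Id})$ for $n\ge2$, and $\mathcal A_1=0$. Fix $\tau\in\bT_n$ with $n\ge2$. An up-step followed by a down-step involves $(2n-1)(n+1)=c_{n+1}$ equally likely choices. In $2n-1$ of them, the new leaf is deleted and we return to $\tau$.

Now suppose that an old leaf $i$ is deleted. If the insertion was into one of the three edges at the parent of $i$, the result is again $\tau$. The same tree results from first deleting $i$ and then inserting into the edge formed by the contraction. For each of the other $2n-4$ edges, insertion and deletion commute. Summing over $i$,
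\[
c_{n+1}U_nD_{n+1}=(2n-1)\mathrm{Id}+2n\,\mathrm{Id}+c_nD_nU_{n-1}.
\]
Since $c_{n+1}-c_n=4n-1$, this says that $c_{n+1}(U_nD_{n+1}-\mathrm{Id})=\mathcal A_n$, which also holds for $n=1$. Multiplying on the left by $D_{n+1}$ gives $\mathcal A_{n+1}D_{n+1}=D_{n+1}\mathcal A_n$. Therefore
\[
\mathcal A_n\Lambda_k^n=D_{n,k}\mathcal A_kU_{k,n}=c_k(\Lambda^n_{k-1}-\Lambda_k^n),
\]
where the right-hand side is zero for $k=1$. By the forward equations of the death process, $P_t=\sum_k\bP(K_t^n=k)\Lambda^n_k$ solves $P_t'=\mathcal A_nP_t$ with $P_0=\Lambda_n^n=\mathrm{Id}$. This is the first claim. The second follows by induction from $D_nU_{n-1}\Lambda_k^n=(1-c_k/c_n)\Lambda_k^n+(c_k/c_n)\Lambda^n_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:death}
W.o.p.\ as $h\downarrow0$, we have $|2hK_h-1|\le h^{1/5}$. Also, $\bE[4^{K_a}]<\infty$ for every $a>0$.
\end{lemma}

\begin{proof}
We have $\{K_h>k\}=\{S_k>h\}$ and $\bE S_k=1/(2k)+O(k^{-2})$. For $|\lambda|\le k^2\le c_{k+1}/2$,
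\[
\bE e^{\lambda(S_k-\bE S_k)}\le\exp\Big(\lambda^2\sum_{j>k}c_j^{-2}\Big)\le\exp(C\lambda^2k^{-3}).
\]
Taking $\lambda=\pm k^{3/2}$ shows that $|S_k-\bE S_k|\le k^{-5/4}$ w.o.p. We apply this with $k=\lfloor(1\pm h^{1/5})/(2h)\rfloor$ to get the first claim. Taking $\lambda=k^2$ gives $\bP(K_a>k)\le\exp(-ak^2+Ck)$ and hence the second.
\end{proof}

On the event in Lemma \ref{lem:death}, $r_{K_h}=(1+o(1))\psi(h)$ with a deterministic error term.

\begin{proposition}\label{prop:pair}
For $h>0$, the pair $(\cT(0),\cT(h))$ is distributed as $(\cB,\cB')$ in a $K_h$-pair.
\end{proposition}

\begin{proof}
Let $k\le n$. By Proposition \ref{prop:aldous}(ii), in a $k$-pair the shape $\tau_n$ has law $\pi_n$, and $\tau_n'$ has conditional law $\Lambda^n_k(\tau_n,\cdot)$ given $\tau_n$. By Lemma \ref{lem:mixture}, $(X_n(0),X_n(h))$ is thus distributed as $(\tau_n,\tau_n')$ in a $K_h^n$-pair. Let $n\to\infty$. The law of $K^n_h$ converges to that of $K_h$ in total variation. In each $k$-pair, $(\wh\tau_n,\wh\tau_n')\to(\cB,\cB')$ almost surely, by \eqref{eq:crude}. Theorem \ref{thm:source}(ii) identifies the limit.
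\end{proof}

\section{The modulus of continuity and the proof of Theorem \ref{thm:modulus}}\label{sec:modulus}

In this section we show that, for fixed $I$, almost surely
\begin{equation}\label{eq:goal}
\limsup_{h\downarrow0}\frac{\omega_I(h)}{\psi(h)}\le\sqrt{\Delta_I}
\qquad\text{and}\qquad
\liminf_{h\downarrow0}\frac{\omega^{\diam}_I(h)}{2\psi(h)}\ge\sqrt{\Delta_I}.
\end{equation}
By \eqref{eq:diam}, this proves Theorem \ref{thm:modulus} for all intervals with rational endpoints. It extends to all $I$ because the moduli are monotone in $I$ and $\Delta_I$ is continuous in the endpoints.

\subsection{The upper bound}

Let $g_i=2^{-i}|I|$. We call the endpoints of the $2^i$ equal subintervals of $I$ the \emph{level-$i$ grid}.

\begin{lemma}\label{lem:chaining}
Let $(Z(t),t\in I)$ be a continuous process in a metric space, $F$ an event and $B>0$. Suppose that, uniformly in $t$,
\[
\bP\big(F\cap\{\mathrm{dist}(Z(t),Z(t+h))>B\psi(h)\}\big)=O(h^2).
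\]
Then almost surely on $F$, the modulus of continuity of $Z$ is at most $C_0B\psi(h)$ for all small $h$, where $C_0$ is universal.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, on $F$ and for all large $i$, every increment between neighbors in the level-$i$ grid is at most $B\psi(g_i)$. If $g_{i+1}<h\le g_i$, dyadic chaining bounds the modulus at $h$ by $2B\sum_{j\ge i}\psi(g_j)\le C_0B\psi(h)$.
\end{proof}

Fix $M>0$. By Proposition \ref{prop:pair}, Lemma \ref{lem:death} and \eqref{eq:static}, the hypothesis holds for $Z=\cT$, $F=\{\Delta_I\le M\}$ and $B=C\sqrt M$. Hence
\begin{equation}\label{eq:rough}
\limsup_{h\downarrow0}\omega_I(h)/\psi(h)\le C\sqrt M\quad\text{a.s.\ on }\{\Delta_I\le M\}.
\end{equation}
The constant is too large because we took a union bound over all paths in the tree. To remove this loss, let $\cK(M,\delta,N)$ be the closed set of trees that have diameter at most $M$ and can be covered by $N$ closed balls of radius $\delta$.

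\begin{proposition}\label{prop:upper}
Let $M>0$, $\eps\in(0,1)$ and $\delta=\eps^2M/160$. For every $N$, as $h\downarrow0$,
\[
\bP\Big(\cT(0)\in\cK(M,\delta,N),\ \dghp(\cT(0),\cT(h))>(1+3\eps)\sqrt M\,\psi(h)\Big)=O(h^{1+\eps}).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:pair} and Lemma \ref{lem:death}, it suffices to consider a $k$-pair with $|2hk-1|\le h^{1/5}$. Identify the vertex sets of the two reduced trees through their common shape, and let
\[
W(x,y)=k^{-1/2}\sum_{e\in[x,y]}(E_e-E_e'),\qquad x,y\in V_k.
\]
By \eqref{eq:twometrics} and Lemma \ref{lem:sample}(iii)--(iv), w.o.p.,
\begin{equation}\label{eq:W}
\dghp(\cB,\cB')\le\tfrac12\max_{x,y}|W(x,y)|+3\eta_k.
\end{equation}
Given $\tau_k$, the differences $E_e-E'_e$ are independent with moment generating function $(1-\lambda^2)^{-1}$. Fix $v,z>0$. If $d_k(x,y)\le v$, then Chernoff's bound with $\lambda=zr_k/v$ gives, for large $k$,
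\begin{equation}\label{eq:chernoff}
\bP\big(|W(x,y)|>2zr_k\,\big|\,\tau_k\big)\le2e^{-2\lambda z\sqrt k\,r_k}(1-\lambda^2)^{-v\sqrt k}\le3k^{-z^2/v}.
\end{equation}

By Lemma \ref{lem:sample}(ii) and \eqref{eq:crude}, w.o.p.\ the event $\cB\in\cK(M,\delta,N)$ implies that $(V_k,d_k)$ has diameter at most $(1+\eps)M$ and contains a $2\delta$-net of at most $N$ vertices. This is a property of $\tau_k$ alone. We condition on a shape with this property and fix such a net.

Apply \eqref{eq:chernoff} to pairs of net points, with $v=(1+\eps)M$ and $z=(1+\eps)\sqrt M$. Apply it also to all pairs at $d_k$-distance at most $2\delta$, with $v=2\delta$ and $z=\sqrt{10\delta}=\eps\sqrt M/4$. Outside an event of probability at most $3N^2k^{-1-\eps}+12k^{-3}$, we get $|W|\le2(1+\eps)\sqrt M\,r_k$ on the first set of pairs and $|W|\le\frac12\eps\sqrt M\,r_k$ on the second.

Now let $x,y\in V_k$ have nearest net points $x_0,y_0$. The median $w$ of $x,x_0,y$ is a vertex on $[x,x_0]$, and
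\[
W(x,y)-W(x_0,y)=W(x,w)-W(x_0,w).
\]
The same holds at the other end of the path. So $W(x,y)$ differs from $W(x_0,y_0)$ by four terms from the second set of pairs. Thus $\frac12\max|W|\le(1+2\eps)\sqrt M\,r_k$, and \eqref{eq:W} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
Fix $M,\eps,\delta$ as in Proposition \ref{prop:upper}. The range $\{\cT(t),t\in I\}$ is compact, so its members have uniformly bounded covering numbers at radius $\delta$. Hence $\{\Delta_I\le M\}$ is the union over $N$ of the events
\[
F_N=\{\cT(t)\in\cK(M,\delta,N)\text{ for all }t\in I\}.
\]
Fix integers $N,J\ge1$. By Proposition \ref{prop:upper} and the Borel--Cantelli lemma, almost surely on $F_N$ and for all large $i$,
\[
\dghp(\cT(s'),\cT(t'))\le(1+3\eps)\sqrt M\,\psi(t'-s')
\]
for all points $s'<t'\le s'+2Jg_i$ of the level-$i$ grid.

For small $h$, choose $i$ with $Jg_i\le h<2Jg_i$. Let $s<t\le s+h$ lie in $I$. If $t-s>g_i$, take $s'$ and $t'$ to be the first and last grid points in $[s,t]$. Since $\psi$ increases near zero, we find
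\[
\omega_I(h)\le(1+3\eps)\sqrt M\,\psi(h)+2\omega_I(h/J).
\]
By \eqref{eq:rough}, $\limsup\omega_I(h)/\psi(h)\le(1+3\eps+CJ^{-1/4})\sqrt M$ almost surely on $\{\Delta_I\le M\}$. Let $J\to\infty$ and $\eps\downarrow0$, and let $M$ range over the positive rationals.
\end{proof}

\subsection{The lower bound}

We use Cram\'er's theorem \cite[Section XVI.7]{Fel}: if $S$ is a sum of $j$ i.i.d.\ copies of a fixed non-degenerate variable with finite exponential moments near zero, then
\[
\bP\big(S\ge\bE S+x\sqrt{\operatorname{Var}S}\big)\sim1-\Phi(x)\qquad\text{as }j\to\infty,
\]
uniformly for $0\le x=o(j^{1/6})$. Here $\Phi$ is the standard normal distribution function. We apply it to exponential variables, and to a Poisson variable after rounding its mean down to an integer.

\begin{proposition}\label{prop:lower}
Fix $M>0$ and $\eps\in(0,\frac14)$. Let $H=h^{1-\eps}$ and
\[
A=\big\{\diam\cT(H+h)-\diam\cT(H)\ge2(1-2\eps)\sqrt M\,\psi(h)\big\}.
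\]
Then w.o.p.\ as $h\downarrow0$, either $\diam\cT(0)<M$ or $\bP(A\mid\cT(0))\ge h^{1-3\eps/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction of the three trees.} Let $m$ and $k$ be independent, with the laws of $K_H$ and $K_h$, and put $n=m+k$. Independently, take $\cB$ and its sample $(\Sigma_j)$. As usual, $\tau_m$ is the shape spanned by the root and $\Sigma_1,\ldots,\Sigma_m$. Let $\sigma\in\bT_k$ be the shape spanned by the root and $\Sigma_{m+1},\ldots,\Sigma_n$.

Given all of this, let $\cB^-$ and $\cB^+$ be independent sampled BCRTs, conditioned to have $m$-leaf shape $\tau_m$ and $k$-leaf shape $\sigma$, respectively. Write $E_e^+$ for the exponential variables attached to the edges of $\sigma$ in $\cB^+$. The two samples are conditionally independent given $\cB$. So by Proposition \ref{prop:pair} and the Markov property,
\[
(\cB^-,\cB,\cB^+)\stackrel d=(\cT(0),\cT(H),\cT(H+h)).
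\]
We regard $A$ as an event for the left-hand side.

Let $\gamma$ be a longest path in $\cR_m$, and let $\ell$ be its length. Let $\wt\gamma$ be a longest path in $\sigma$, chosen as a function of $\sigma$. It has $\wt\ell\sqrt k$ edges, where $\wt\ell=\diam\wh\sigma$. Put $\lambda=2\sqrt n-2\log k$.

\smallskip
\emph{Step 2: typical behavior.} The following hold w.o.p.
\begin{enumerate}[label=(\alph*)]
\item $|2Hm-1|\le H^{1/5}$ and $|2hk-1|\le h^{1/5}$.
\item $L_m\le2\sqrt m+\log k$ and $L_{n-1}\ge\lambda$.
\item $\ell\le\log k$ and $\diam\cB\le\ell+\eta_k$.
\item $\gamma$ consists of at least $\ell\sqrt m-m^{1/4}\log^2m$ edges of $\cR_m$.
\item $\min\{\ell,\wt\ell\}\ge\diam\cB^--m^{-1/5}$.
\item $\wt\ell\ge\diam\wh\tau_n-\eta_k$.
\item $\diam\cB^+\ge k^{-1/2}\sum_{e\in\wt\gamma}E_e^+-\eta_k$.
\end{enumerate}
Indeed, (a) is Lemma \ref{lem:death}. It implies that $m/k\sim h^\eps$, and we check the other statements conditionally on such values of $m$ and $k$. Statements (b) and (c) follow from Lemma \ref{lem:sample}(i)--(ii), since $m^{-1/2}\log^2m=o(\eta_k)$. Statements (d) and (e) follow from \eqref{eq:crude} and \eqref{eq:diam}, which compare the diameters of $\cB^-$, $\wh\tau_m$, $\cR_m$, $\cB$ and $\wh\sigma$. By exchangeability, $(\sigma,\tau_n)$ has the law of $(\tau_k,\tau_n)$. So (f) follows from Lemma \ref{lem:short}, as $(n-k)/k\sim h^\eps$ and $\diam\wh\tau_n\le2\log k$ w.o.p. Finally, (g) follows from Lemma \ref{lem:sample}(iv).

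Let $F$ be the event that one of (a)--(g) fails.

\smallskip
\emph{Step 3: two events that force $A$.} Define
\[
\Pi=\#\{j>m\colon L_j\le\lambda,\ \xi_j\in\gamma\},\qquad
\nu=\tfrac12\ell(\lambda-L_m)^+,\qquad
z=(1-\eps)\sqrt{Mk}\,r_k,
\]
and
\[
A_1=\{\Pi\ge\nu+z\},\qquad A_2=\Big\{\sum_{e\in\wt\gamma}(E_e^+-1)\ge z\Big\}.
\]
Suppose that $A_1\cap A_2\cap F^c$ occurs. By (b), each index counted by $\Pi$ is at most $n-1$, so it creates a new vertex of $\cR_n$ on $\gamma$. Also $\nu\ge\ell(\sqrt n-\sqrt m-2\log k)$. By (c) and (d), the number of edges of $\cR_n$ on $\gamma$ is at least
\[
\ell\sqrt n+z-m^{1/4}\log^2m-2\log^2k=\ell\sqrt n+(1-o(1))z.
\]
Since $n\sim k$, statement (f) gives $\wt\ell\ge\ell+(1-o(1))z/\sqrt k$. Then (g) and (c) give
\[
\diam\cB^+\ge\wt\ell+z/\sqrt k-\eta_k\ge\diam\cB+(2-o(1))(1-\eps)\sqrt M\,r_k.
\]
All error terms are deterministic. Thus $A_1\cap A_2\cap F^c\subset A$ for small $h$.

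\smallskip
\emph{Step 4: their probabilities.} Let $\cG_1$ be generated by $(m,k,\cB^-,\cR_m)$, and let $\cG_2\supset\cG_1$ be generated by $(m,k,\cB^-,\cB,(\Sigma_j))$. Let $G_1\in\cG_1$ be the event that (a) holds, $L_m\le2\sqrt m+\log k$ and $\ell\ge M-m^{-1/5}$. Let $G_2\in\cG_2$ be the event that (a) holds and $\wt\ell\ge M-m^{-1/5}$.

The tree $\cB^-$ depends on $(\cB,(\Sigma_j))$ only through $\tau_m$. So given $\cG_1$, the lengths $L_j$, $j>m$, form a Poisson process with intensity $\frac12s\,ds$ on $(L_m,\infty)$. Each of them independently has $\xi_j\in\gamma$ with probability $\ell/L_j$. Hence $\Pi$ is conditionally Poisson with mean $\nu$, and $\nu\ge(M-o(1))\sqrt k$ on $G_1$. Given $\cG_2$, the sum in $A_2$ has $\wt\ell\sqrt k$ i.i.d.\ centered terms of variance one, and $\wt\ell\sqrt k\ge(M-o(1))\sqrt k$ on $G_2$.

In both cases, $z$ is at most $(1-\eps+o(1))\sqrt{\log k}$ standard deviations. Cram\'er's theorem bounds both conditional probabilities below by $h^{(1-\eps)^2/2+o(1)}$. Put $q=2h^{1/2-3\eps/4}$. Since $(1-\eps)^2<1-3\eps/2$, for small $h$ we have
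\[
\bP(A_1\mid\cG_1)\ge q\mathbf 1_{G_1}\qquad\text{and}\qquad\bP(A_2\mid\cG_2)\ge q\mathbf 1_{G_2}.
\]
Let $b=\bP(F\mid\cB^-)$. Note that $A_1\in\cG_2$, and that $\{\diam\cB^-\ge M\}\cap F^c\subset G_1\cap G_2$. On $\{\diam\cB^-\ge M\}$, we therefore get
\[
\bP(A\mid\cB^-)\ge q\,\bP(A_1\cap G_2\mid\cB^-)-b\ge q\big(q(1-b)-b\big)-b\ge q^2-3b.
\]
By Markov's inequality, $b\le h$ w.o.p. In that case, $q^2-3b\ge h^{1-3\eps/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}]
Fix $M,\eps$ as in Proposition \ref{prop:lower}, and an interval $[a,b]\subset I$ with $a<b$. Let $G$ be the event that $\diam\cT(t)\ge M$ for all $t\in[a,b]$. Put $s_i=a+i(H+h)$ and $N=\lfloor(b-a)/(H+h)\rfloor$. For $0\le i<N$, let $A^{(i)}$ be the event $A$ shifted by $s_i$. It is determined by time $s_{i+1}$.

By stationarity and Proposition \ref{prop:lower}, w.o.p.\ the event $G$ implies that $\bP(A^{(i)}\mid\cT(s_i))\ge h^{1-3\eps/2}$ for every $i<N$. Applying the Markov property at the times $s_i$ in turn,
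\[
\bP\big(G\text{ occurs, but no }A^{(i)}\text{ does}\big)\le\big(1-h^{1-3\eps/2}\big)^N+O(h^2)=O(h^2),
\]
because $Nh^{1-3\eps/2}$ is of order $h^{-\eps/2}$. We use the Borel--Cantelli lemma along $h=1/j$, and monotonicity of the modulus in between. This gives
\[
\liminf_{h\downarrow0}\frac{\omega_I^{\diam}(h)}{2\psi(h)}\ge(1-2\eps)\sqrt M\quad\text{a.s.\ on }G.
\]
By path-continuity, for every $M<\Delta_I$ the event $G$ occurs for some rational $a<b$. Letting $a,b,M,\eps$ range over the rationals completes the proof of \eqref{eq:goal}, and of Theorem \ref{thm:modulus}.
\end{proof}

\section{The rate of convergence and the proof of Theorem \ref{thm:rate}}\label{sec:rate}

In this section we write $I=[a,b]$ and represent $X_n$ as $Y_n$ run on an independent Poisson clock of rate $c_n$, enlarging the probability space if necessary.

\begin{proof}[Proof of Theorem \ref{thm:rate}(i)]
Divide $I$ into $n^8$ equal subintervals. The probability that the clock rings twice in one of them is $O(n^{-4})$. By Theorem \ref{thm:source}(ii), we may apply \eqref{eq:static} with $p=10$ at each endpoint. If there is no double ring, then every $X_n(t)$ equals the state at an endpoint of the subinterval containing $t$. So outside an event of probability $O(n^{-2})$,
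\begin{equation}\label{eq:embed}
\sup_{t\in I}\dghp\big(\wh X_n(t),\cT(t)\big)\le C\sqrt{\Delta_I}\,r_n+2\eta_n+\omega_I(|I|n^{-8}).
\end{equation}
The first claim follows from the Borel--Cantelli lemma and Theorem \ref{thm:modulus}.

Let $\Gamma_n(t)$ be the time of ring number $\lfloor2n^2t\rfloor$, so that $Y_n(\lfloor2n^2t\rfloor)=X_n(\Gamma_n(t))$. Uniformly for $t\le b$, this time has mean $t+O(1/n)$ and variance $O(n^{-2})$. By Kolmogorov's maximal inequality, $\Theta_n=n\sup_{t\le b}|\Gamma_n(t)-t|$ is tight. Let $I'=[0,b+1]$. When $\Theta_n\le n$,
\[
\sup_{t\in I}\dghp\big(\wh Y_n(\lfloor2n^2t\rfloor),\cT(t)\big)\le\sup_{t\in I'}\dghp\big(\wh X_n(t),\cT(t)\big)+\omega_{I'}(\Theta_n/n).
\]
For each $x>0$, Theorem \ref{thm:modulus} gives $\omega_{I'}(x/n)/r_n\to(2x)^{1/4}\sqrt{\Delta_{I'}}$. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:chainmodulus}
There is a universal constant $C_1$ with the following property. Let $\theta\in(0,\frac12]$ and $h_n=\theta/(4n)$, and let $Z_n$ be as in Theorem \ref{thm:rate}(ii). With probability tending to one, for all $s,t\in I$ with $|t-s|\le h_n$,
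\[
|\diam\wh Z_n(s)-\diam\wh Z_n(t)|\le C_1\Big(\theta\max_{t'\in I}\diam\wh Z_n(t')\Big)^{1/2}r_n+3n^{-1/3}.
\]
\end{lemma}

\begin{proof}
Note that $c_nh_n\le2n^2h_n=\theta n/2$. So w.o.p., $Z_n$ makes at most $3bn^2$ steps by time $b$, and at most $\theta n$ steps in any subinterval of $I$ of length $h_n$.

Let $i<j\le i+\theta n$. By Lemma \ref{lem:mixture}, the law of $(Y_n(i),Y_n(j))$ is a mixture of the laws of $(\tau_n,\tau_n')$ in $k$-pairs with $k\ge(1-\theta)n$. For these $k$, we have $n\le2k$ and $(n-k)/k\le2\theta$. Apply Lemma \ref{lem:short} with $p=4$ to both members of the pair, and take a union bound over the $O(n^3)$ relevant pairs $(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(ii)]
Choose $\theta\in(0,\frac12]$ so small that $C_1\sqrt\theta\le\kappa:=(\theta/2)^{1/4}$, and let $c=\kappa/5$. Since $\psi(h_n)\sim\kappa r_n$, Theorem \ref{thm:modulus} shows that
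\begin{equation}\label{eq:oscillation}
\frac{\omega_I^{\diam}(h_n)}{\sqrt{\Delta_I}\,r_n}\longrightarrow2\kappa\quad\text{in probability}.
\end{equation}
This statement and Lemma \ref{lem:chainmodulus} each concern only one of the two processes, so they hold under any couplings.

Suppose that $\sup_{t\in I}\dgh(\wh Z_n(t),\cT(t))<c\sqrt{\Delta_I}\,r_n$. By \eqref{eq:diam}, the two diameters then differ by at most $2c\sqrt{\Delta_I}\,r_n$ throughout $I$. If the bound of Lemma \ref{lem:chainmodulus} also holds, we get
\[
\omega^{\diam}_I(h_n)\le\kappa\big(\Delta_I+2c\sqrt{\Delta_I}\,r_n\big)^{1/2}r_n+3n^{-1/3}+4c\sqrt{\Delta_I}\,r_n.
\]
As $\Delta_I>0$ almost surely, the right-hand side divided by $\sqrt{\Delta_I}\,r_n$ tends to $9\kappa/5$ in probability. By \eqref{eq:oscillation}, the probability of this inequality tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(iii)]
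The lower bound follows from (ii). For the upper bound, note that the $\dghp$-distance between two trees is at most the sum of their diameters, and that $\diam\cB$ has moments of all orders. By Proposition \ref{prop:pair}, Lemma \ref{lem:death} and \eqref{eq:crude}, $\dghp(\cT(0),\cT(h))\le h^{1/5}$ w.o.p. Hence $\bE[\dghp(\cT(0),\cT(h))^p]=O(h^{p/5})$ for every $p$. By the Kolmogorov--Chentsov theorem, the H\"older constant of $\cT$ of index $1/6$ on $I$ has moments of all orders, and so has $\Delta_I$.

The right-hand side of \eqref{eq:embed} thus has mean $O(r_n)$. When \eqref{eq:embed} fails, its left-hand side is at most $\Delta_I+2\sqrt n$. By the Cauchy--Schwarz inequality, that event contributes $O(n^{-1/2})$ to the mean.
\end{proof}

\section{Further properties and open problems}\label{sec:further}

\subsection{Arbitrary initial trees}

We show that after any positive time, the chain has a bounded density with respect to the stationary chain, and that these densities converge.

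\begin{proof}[Proof of Theorem \ref{thm:start}]
Let $\nu_k=\lim_nD_{n,k}(\sigma_n,\cdot)$ and fix $a>0$. By Proposition \ref{prop:aldous}(ii), we have $\pi_k(\kappa)U_{k,n}(\kappa,\tau)=\pi_n(\tau)D_{n,k}(\tau,\kappa)$. By Lemma \ref{lem:mixture}, the law of $X_n^\sigma(a)$ therefore has density
\[
\phi_n(\tau)=\sum_{k\le n}\bP(K_a^n=k)\sum_{\kappa\in\bT_k}\frac{D_{n,k}(\sigma_n,\kappa)\,D_{n,k}(\tau,\kappa)}{\pi_k(\kappa)}
\]
with respect to $\pi_n$. The law $\pi_k$ is also the image of the uniform law on plane binary trees with $k$ leaves, of which there are at most $4^k$. So $\pi_k(\kappa)\ge4^{-k}$, and the inner sum is at most $4^k$. Since $K_a^n\le K_a$, Lemma \ref{lem:death} shows that $\phi_n\le\bE[4^{K_a}]<\infty$. It also shows that the tail of the sum over $k$ is small, uniformly in $n$ and $\tau$.

Now work in the stationary coupling $\bP$ of Theorem \ref{thm:source}. Given the tree $\cT(a)$, the quantity $D_{n,k}(X_n(a),\kappa)$ is a bounded $U$-statistic of its i.i.d.\ sample. It converges almost surely to the probability $p_\kappa(\cT(a))$ that $k$ sampled leaves span the shape $\kappa$. Consequently, $\phi_n(X_n(a))$ converges in $L^1$ to the bounded variable
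\[
\phi(\cT(a))=\sum_k\bP(K_a=k)\sum_{\kappa\in\bT_k}\frac{\nu_k(\kappa)\,p_\kappa(\cT(a))}{\pi_k(\kappa)}.
\]
Define probability measures $\mathbb Q_n=\phi_n(X_n(a))\,\bP$ and $\mathbb Q=\phi(\cT(a))\,\bP$. Then $\mathbb Q_n\to\mathbb Q$ in total variation. Under $\mathbb Q_n$, the process $(X_n(t),t\ge a)$ has the law of $(X_n^\sigma(t),t\ge a)$. Under $\mathbb Q$, the process $(\cT(t),t\ge a)$ is Markov with the transition kernels of the Aldous diffusion. These are defined almost everywhere for the law of the BCRT, which suffices because $\mathbb Q\ll\bP$.

On an extension of the space carrying $\mathbb Q$, we can thus define $X_n^\sigma$ so that it agrees with $X_n$ on $[a,\infty)$ with probability tending to one. The almost sure statements in Theorems \ref{thm:modulus} and \ref{thm:rate}(i) persist under $\mathbb Q$. In particular, the $\mathbb Q$-law of $(\cT(t),t\ge a)$ is the limit of the laws of $(\wh X_n^\sigma(t),t\ge a)$. These limits are therefore consistent as $a$ varies, and they define $\cT^\sigma$ on $(0,\infty)$. This proves (i) and (ii).

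For (iii), the proof of Theorem \ref{thm:rate}(ii) used only \eqref{eq:oscillation} and Lemma \ref{lem:chainmodulus}. Both remain true after changes of measure with uniformly bounded densities.
\end{proof}

\subsection{Comparison with Zambotti's process}

\begin{proof}[Proof of Corollary \ref{cor:zambotti}]
Let $(G_t)$ be the Dirichlet heat semigroup on $[0,1]$, and let $v$ solve the stochastic heat equation without reflection, started from zero. We use the construction of Nualart and Pardoux \cite[Theorem 1.4 and its proof]{NP}. It writes $u=w+z$, where $w(t)=G_tu(0)+v(t)$ and $z$ solves a deterministic obstacle problem with obstacle $-w$. The map $w\mapsto z$ is $1$-Lipschitz in the supremum norm on $[0,h]\times[0,1]$, and $z=0$ when $w\ge0$. Comparing $w$ with the nonnegative function $G_tu(0)$, we get
\[
\|u(h)-u(0)\|_\infty\le\|G_hu(0)-u(0)\|_\infty+2\sup_{t\le h}\|v(t)\|_\infty.
\]
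The first term is at most $Cw_{u(0)}(\sqrt h)$, as one sees from the odd periodic extension of $u(0)$. By \eqref{eq:excursion}, it is at most $C\psi(h)$ outside an event of probability $O(h^2)$. The field $v$ is centered Gaussian, with $v(0)=0$ and
\[
\bE(v(t,x)-v(s,y))^2\le C\big(|t-s|^{1/2}+|x-y|\big).
\]
Dudley's entropy bound and Borell's inequality give the same estimate for the second term.

By stationarity and Lemma \ref{lem:chaining}, the modulus of continuity of $u$ in the supremum norm is almost surely at most $C\psi(h)$ for small $h$, with a deterministic $C$. The diameter of a tree is a $4$-Lipschitz function of its coding function. So for the trees coded by $\alpha u(\beta t,\cdot)$, the quantity $\limsup_{h\downarrow0}\omega^{\diam}_{[0,1]}(h)/\psi(h)$ is bounded by a deterministic constant. For the Aldous diffusion, it equals $2\sqrt{\Delta_{[0,1]}}\ge2\sqrt{\diam\cT(0)}$, which is an unbounded random variable.
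\end{proof}

\subsection{Open problems}

Theorem \ref{thm:rate} gives the optimal order of approximation, but we have not determined the optimal constant.

\begin{problem}
Find the infimum of the constants $C$ for which some sequence of couplings achieves $\sup_{t\in I}\dghp(\wh X_n(t),\cT(t))\le C\sqrt{\Delta_I}\,r_n$ with probability tending to one.
\end{problem}

Our upper bounds also hold for the Skorokhod distance. Our lower bound concerns the uniform distance and does not allow for changes of time.

\begin{problem}
Can the factor $\sqrt{\log n}$ be removed when the paths are compared in the Skorokhod distance?
\end{problem}

\begin{thebibliography}{99}

\bibitem{A93} D. Aldous. The continuum random tree III. \emph{Ann. Probab.}, 21:248--289, 1993.

\bibitem{A00} D. Aldous. Mixing time for a Markov chain on cladograms. \emph{Combin. Probab. Comput.}, 9:191--204, 2000.

\bibitem{Bar} M. T. Barlow. Necessary and sufficient conditions for the continuity of local time of L\'evy processes. \emph{Ann. Probab.}, 16:1389--1427, 1988.

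\bibitem{CM} N. Curien and C. Marzouk. R\'emy's diffusion on Brownian trees. arXiv:2606.27035, 2026.

\bibitem{EG} S. N. Ethier and R. C. Griffiths. The transition function of a Fleming--Viot process. \emph{Ann. Probab.}, 21:1571--1590, 1993.

\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II. Wiley, second edition, 1971.

\bibitem{FRL} V. F\'eray and K. Rivera-Lopez. Up-down chains and scaling limits: application to permuton- and graphon-valued diffusions. arXiv:2512.20338, 2025.

\bibitem{FT} V. F\'eray and L. Teyssier. The Aldous chain on cladograms mixes in order $n^2$ steps. arXiv:2609.16955, 2026.

\bibitem{FPRW} N. Forman, S. Pal, D. Rizzolo and M. Winkel. The Aldous diffusion: a stationary evolution of the Brownian CRT. arXiv:2305.17269, 2023.

\bibitem{Ful} J. Fulman. Commutation relations and Markov chains. \emph{Probab. Theory Related Fields}, 144:99--136, 2009.

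\bibitem{LMW} W. L\"ohr, L. Mytnik and A. Winter. The Aldous chain on cladograms in the diffusion limit. \emph{Ann. Probab.}, 48:2565--2590, 2020.

\bibitem{MR} M. B. Marcus and J. Rosen. Moduli of continuity of local times of strongly symmetric Markov processes via Gaussian processes. \emph{J. Theoret. Probab.}, 5:791--825, 1992.

\bibitem{NP} D. Nualart and \'E. Pardoux. White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields}, 93:77--89, 1992.

\bibitem{Pit} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Mathematics 1875. Springer, 2006.

\bibitem{Sch} J. Schweinsberg. An $O(n^2)$ bound for the relaxation time of a Markov chain on cladograms. \emph{Random Structures Algorithms}, 20:59--70, 2002.

\bibitem{Z} L. Zambotti. A reflected stochastic heat equation as symmetric dynamics with respect to the 3-d Bessel bridge. \emph{J. Funct. Anal.}, 180:195--209, 2001.

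\end{thebibliography}

\end{document}
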